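\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\ra}{\rightarrow}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Distribution Functions for Linear Statistics of Positive Hermitian
Matrices: the Optimal Condition and the Exact Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distribution of a linear statistic at the hard edge of the Laguerre
ensemble is given by the Fredholm determinant of a Bessel operator. We prove
the Szeg\H{o} type formula for this determinant for every order $\nu>-1$ and
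every complex integrable function whose variance integral converges. For real
functions this condition is also necessary. For smooth functions we find the
exact rate at which the distribution approaches the Gaussian in total
variation.
\end{abstract}

\section{Introduction}

The eigenvalues of an $N\times N$ positive Hermitian matrix from the Laguerre
ensemble have a joint density proportional to
\[
\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_j\lambda_j^\nu e^{-\lambda_j},
\qquad \nu>-1 .
\]
The smallest of them are of order $1/N$, and they can be studied through the
linear statistic $\sum_j f(\sqrt{4N\lambda_j}/\alpha)$, where $\alpha$ is a
large parameter. In the limit $N\ra\infty$ the inverse Fourier transform of
its distribution is
\[
\check\phi(k)=\det(I+B_\alpha(e^{ikf}-1)),
\]
where the Bessel operator $B_\alpha(\sigma)$ acts on $L_2(0,1)$ with kernel
\[
\int_0^\infty t\sqrt{xy}\,\sigma(t/\alpha)J_\nu(tx)J_\nu(ty)\,dt .
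\]

Write $C(f)(t)=\int_0^\infty f(x)\cos tx\,dx$. Basor \cite{B} proved that as
$\alpha\ra\infty$
\be\label{basor}
\check\phi(k)\sim\exp\left\{\frac{ik\alpha}{\pi}\int_0^\infty f(x)\,dx
-\frac{ik\nu}{2}f(0)-\frac{k^2}{2\pi^2}\int_0^\infty tC(f)(t)^2\,dt\right\}
\ee
for $\nu>-1/2$, small $k$, and real $f$ with $[\nu]+2$ integrable derivatives.
She treated $\nu=-1/2$ separately. Basor and Ehrhardt \cite{BE} extended this
to all $\nu>-1$ and to complex functions that are continuous and piecewise
$C^2$, with integrability conditions on the first two derivatives. Gorbunov
\cite{G1} found an exact formula for the ratio of the two sides, for functions
with three square integrable derivatives and some decay. He deduced that the
ratio is $1+O(\alpha^{-1/2})$ and that the centered statistic is within
$O(1/\log\alpha)$ of a Gaussian in the Kolmogorov distance. For Toeplitz
determinants \cite{GI,J1} and for the sine process \cite{Bu,G2}, on the other
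hand, it is enough that the variance be finite. The corresponding condition
here is
\be\label{V}
\int_0^\infty t\,|C(f)(t)|^2\,dt<\infty .
\ee

The purpose of this paper is to show that (\ref{V}) is exactly the right
condition, and to find the true rate of convergence. Section 2 fixes the
notation. In Section 3 we compute the mean and bound the exponential moments,
uniformly in $\alpha$, in terms of the integral (\ref{V}) alone. Section 4
contains the main result, Theorem \ref{main}: formula (\ref{basor}) holds for
all $\nu>-1$, all complex $k$ and all complex $f\in L_1$ satisfying (\ref{V}).
Such a function need not be continuous or even bounded, and if it has no limit
at zero then $f(0)$ is replaced by a Poisson average. In Section 5 we prove
that if $f$ is real and (\ref{V}) fails, then no centering produces a limit
distribution, even along a subsequence. In Section 6 we improve the rate
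$1/\log\alpha$ to $1/\alpha$, in total variation and for a larger class of
functions. For smooth even functions we show that the distance is in general of
exact order $\alpha^{-1}$ with the centering in (\ref{basor}), $\alpha^{-2}$
if the true mean is used, and $\alpha^{-3}$ if the true variance is used as
well.

The key step is the bound of Section 3, which comes from a comparison with a
Toeplitz determinant whose singularity has been smoothed out. The use of such a
bound to pass from smooth functions to general ones is familiar from
\cite{J1,G2}. Smooth functions are handled by Johansson's method of loop
equations \cite{J2}, applied to the limiting process as in \cite{BH}. The
combination of loop equations with Stein's method was developed for
$\beta$-ensembles in \cite{LLW,AHMP}. The results of \cite{B,BE,G1} are not
used in the proofs.

\section{Preliminaries}

Throughout, $\nu>-1$ is fixed and $s=\nu+1/2$. The letter $A$ denotes positive
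constants that do not depend on $\alpha$. Functions on $\R^+$ are extended
evenly. We say that $f$ has $m$ derivatives in $L_1$ if the distributional
derivatives of orders $0,\ldots,m$ of this extension are in $L_1(\R)$.

The points $\sqrt{4N\lambda_j}/\alpha$ converge to the determinantal process
$\{x_j\}$ with kernel
\[
K_\alpha(x,y)=\int_0^\alpha t\sqrt{xy}\,J_\nu(tx)J_\nu(ty)\,dt
\]
(see \cite{TW}). This is the kernel of an orthogonal projection $P$ in
$L_2(\R^+)$. Its diagonal is $\alpha\rho(\alpha x)$, where
\be\label{rho}
\rho(x)=\frac x2\left(J_\nu(x)^2+J_{\nu+1}(x)^2\right)-\nu J_\nu(x)J_{\nu+1}(x)
\ee
is bounded at infinity and $O(x^{2s})$ at zero. If $\sigma(x)\rho(\alpha x)$
is integrable, then $B_\alpha(\sigma)$ is a product of two Hilbert-Schmidt
operators, and the Fredholm series gives
\be\label{fred}
\E\prod_j(1+\sigma(x_j))=\det(I+B_\alpha(\sigma)).
\ee
If $\sigma$ is also bounded, this equals the determinant of $P(1+\sigma)P$ on
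the range of $P$. We put
\[
S(f)=\sum_j f(x_j),\qquad \bar S(f)=S(f)-\E S(f).
\]
For $f\in L_1$ the sum converges almost surely.

Let $\hat f=\frac2\pi C(f)$, so that $f(x)=\int_0^\infty\hat f(t)\cos tx\,dt$
for well-behaved $f$. Define
\[
\ip fg=\frac14\int_0^\infty t\hat f(t)\hat g(t)\,dt,\qquad
\|f\|^2=\ip f{\bar f}
=\frac1{8\pi^2}\iint_{\R^2}\frac{|f(x)-f(y)|^2}{(x-y)^2}\,dx\,dy .
\]
The last equality is Plancherel's theorem. Let $\cH$ be the space of complex
$f\in L_1$ with $\|f\|<\infty$, which is condition (\ref{V}). The set $\cD$ of
smooth even functions with compact support is dense in $\cH$ for the norm
$\|f\|_{L_1}+\|f\|$. The inequalities of Hausdorff-Young and H\"older give
\[
\|f\|_{L_p}\le A\sqrt p\,(\|f\|_{L_1}+\|f\|),\qquad 2\le p<\infty .
\]
Hence, for $f\in\cH$, both $f$ and $e^f-1$ lie in every $L_p$ with
$1\le p<\infty$, and (\ref{fred}) applies to $\sigma=e^f-1$. Also, for fixed
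$\alpha$, convergence in $\cH$ implies convergence of $S(f)$ in mean.

It will be convenient to approximate the process by a Jacobi ensemble. Let
$w_s(\theta)=|1-e^{i\theta}|^{2s}$, and let
$\theta_1,\ldots,\theta_N\in(0,\pi)$ have density proportional to
\be\label{jac}
\prod_{i<j}(\cos\theta_i-\cos\theta_j)^2\prod_j w_s(\theta_j).
\ee
Fix $\alpha$ and put $M=N/\alpha$. We need two consequences of the classical
asymptotics of Jacobi polynomials \cite[Theorems 8.1.1 and 7.32.2]{Sz}. The
kernel of the points $M\theta_j$, divided by $(xy)^s$, converges to
$K_\alpha(x,y)/(xy)^s$ uniformly on bounded sets. Its diagonal is
$O(1+x^{2s})$ for $x<1$ and $O(1)$ for $x\ge1$, uniformly in $N$. By
Hadamard's inequality the correlation functions are at most products of
diagonal values. It follows that if finitely many functions $g_{l,N}$ are
uniformly $O((1+x^2)^{-1})$ and converge locally uniformly to continuous
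functions $g_l$, then
\be\label{conv}
\Big(\sum_j g_{l,N}(M\theta_j)\Big)_l\ra (S(g_l))_l\quad\mbox{in distribution,}
\ee
and all exponential moments stay bounded.

\section{The Mean and a Uniform Bound}

A function in $\cH$ need not have a value at zero. Its place is taken by
\[
\Pi_\alpha f=\frac2\pi\int_0^\infty\frac{\alpha f(x)}{1+\alpha^2x^2}\,dx
=\int_0^\infty\hat f(t)e^{-t/\alpha}\,dt,
\]
which tends to $f(0+)$ whenever that limit exists.

\begin{lemma}\label{mean}
For $f\in\cH$,
\[
\E S(f)=\frac\alpha\pi\int_0^\infty f(x)\,dx-\frac\nu2\,\Pi_\alpha f
+\varepsilon_\alpha(f),
\]
where $|\varepsilon_\alpha(f)|\le A\|f\|$ and $\varepsilon_\alpha(f)\ra0$ as
$\alpha\ra\infty$.
\end{lemma}

Proof: We have $\varepsilon_\alpha(f)=\int_0^\infty f(x/\alpha)q(x)\,dx$ with
\[
q(x)=\rho(x)-\frac1\pi+\frac{\nu}{\pi(1+x^2)} .
\]
The first term of (\ref{rho}) is the derivative of
\[
\frac{x^2}2(J_\nu^2+J_{\nu+1}^2)-sxJ_\nu J_{\nu+1},
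\]
which vanishes at zero and, by Hankel's expansion, equals $x/\pi+O(1/x)$ at
infinity. Since $\int_0^\infty J_\nu J_{\nu+1}\,dx=1/2$, the improper integral
of $q$ is zero. The same expansion shows that $q=q_1+q_2$, where
\[
q_1(x)=-\frac{\cos(2x-\nu\pi)}{2\pi x}\,\chi_{(1,\infty)}(x),\qquad
q_2(x)=O(x^{-2})\quad(x\ra\infty),
\]
and $q_2\in L_1\cap L_p$ for some $p\in(1,2)$. The transform $C(q_1)$ is in
$L_2$ and is smooth on $[0,1]$. The transform $C(q_2)$ is in $L_{p'}$ and is
H\"older continuous. As $C(q)(0)=0$, we conclude that
$\int_0^\infty|C(q)(t)|^2\,dt/t<\infty$. Now
\[
\varepsilon_\alpha(f)=\int_0^\infty t^{1/2}\hat f(t)\cdot
t^{-1/2}C(q)(t/\alpha)\,dt
\]
for $f\in\cD$, and so by continuity for $f\in\cH$. The second factor has
$L_2$ norm independent of $\alpha$ and tends weakly to zero. This proves both
assertions.

\medskip

We turn to the exponential moments. Let $D_n(w)$ be the Toeplitz determinant of
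$w$, that is, the Gram determinant of $1,z,\ldots,z^{n-1}$ in
$L_2(w\,d\theta/2\pi)$, where $z=e^{i\theta}$. For a smooth real function
$h=\sum h_ke^{ik\theta}$ put $[h]^2=\sum_{k\ge1}k|h_k|^2$. The ratio
$D_n(e^h)e^{-nh_0}$ increases to its strong Szeg\H{o} limit
\cite[Chapter 6]{Si}, and therefore
\be\label{szego}
D_n(e^h)\le\exp(nh_0+[h]^2).
\ee
We also use the classical evaluation \cite{BS}
\be\label{pure}
D_n(w_s)=\prod_{j=1}^n\frac{\Gamma(j)\Gamma(j+2s)}{\Gamma(j+s)^2},
\ee
which lies between two positive multiples of $n^{s^2}$.

\begin{lemma}\label{toep}
Let $s>-1/2$. There are a constant $A=A(s)$ and real linear functionals
$\ell_n$ such that for all $n\ge3$ and all smooth real even $h$,
\[
D_n(w_se^h)\le A\,D_n(w_s)\exp(\ell_n(h)+A[h]^2).
\]
\end{lemma}

Proof: Let $r=e^{-1/n}$. Suppose first that $s\ge0$ and $n\ge2$. Then
$w_s\le r^{-s}|1-rz|^{2s}$, and $\log|1-rz|^{2s}$ has mean zero and Fourier
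coefficients $-sr^{|k|}/|k|$. Since $D_n$ is monotone in the symbol,
(\ref{szego}) gives
\[
D_n(w_se^h)\le e^s(1-r^2)^{-s^2}
\exp\Big(nh_0-2s\sum_{k\ge1}r^kh_k+[h]^2\Big).
\]
The factor in front is $O(n^{s^2})$, so this case follows from (\ref{pure}).

Now let $-1/2<s<0$, and put $q(z)=(1+z+\cdots+z^{n-1})/n$. Since $q(1)=1$,
replacing the monomials by $q$ and $(1-z)z^j$, $0\le j\le n-2$, does not
change the Gram determinant. Hence
\[
D_n(w_se^h)\le D_{n-1}(w_{s+1}e^h)\int_{-\pi}^\pi|q|^2w_se^h\,
\frac{d\theta}{2\pi}.
\]
Let $\omega$ be harmonic measure for the point $r$ of the unit disk. Its
density is comparable to $n/(1+n^2\theta^2)$, so
\[
|q|^2w_s\,d\theta\le An^{-1-2s}|n\theta|^{2s}\,d\omega .
\]
Choose $p>1$ with $2sp>-1$. Then $\int|n\theta|^{2sp}d\omega\le A$. The
seminorm $[h]$ is invariant under M\"obius maps of the circle, so the case
$n=1$ of (\ref{szego}) gives
\[
\int e^{p'h}\,d\omega\le\exp\Big(p'\int h\,d\omega+p'^2[h]^2\Big).
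\]
By H\"older's inequality,
\[
\int_{-\pi}^\pi|q|^2w_se^h\,d\theta\le
An^{-1-2s}\exp\Big(\int h\,d\omega+p'[h]^2\Big).
\]
We apply the first case to $D_{n-1}(w_{s+1}e^h)$. Since $(s+1)^2-1-2s=s^2$,
the lemma follows from (\ref{pure}).

\begin{theorem}\label{bound}
There is a constant $A$, depending only on $\nu$, such that for all $\alpha>0$
and all real $f\in\cH$,
\[
\E e^{\bar S(f)}\le Ae^{A\|f\|^2}.
\]
\end{theorem}

Proof: Take $n=2N-1$ and view $D_n$ as the Gram determinant of the functions
$e^{ik\theta}$, $|k|<N$. For an even weight the cosines are orthogonal to the
sines, so the determinant splits into two factors. By Heine's formula,
\[
\frac{D_n(w_se^h)}{D_n(w_s)}=
\E\exp\Big(\sum_{j=1}^Nh(\theta_j)\Big)\;
\E\exp\Big(\sum_{j=1}^{N-1}h(\theta_j')\Big),
\]
where the $\theta_j$ are distributed as in (\ref{jac}), and the $\theta_j'$ in
the same way with the weight $w_s\sin^2\theta$. Let $X$ and $X'$ be the two
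sums with their means subtracted. The means are linear in $h$, so Lemma
\ref{toep} gives
\[
\E e^X\,\E e^{X'}\le A\exp(\ell(h)+A[h]^2)
\]
for some linear $\ell$. By Jensen's inequality both factors on the left are at
least $1$. Using this with $-h$ in place of $h$, we find that
$e^{\ell(h)}\le Ae^{A[h]^2}$. Thus
\[
\E e^X\le A^2e^{2A[h]^2}
\]
with a constant independent of $N$.

For real $f\in\cD$ and large $N$ take $h(\theta)=f(M\theta)$,
$|\theta|\le\pi$. Then $h_k=C(f)(k/M)/(\pi M)$, and $[h]^2$ is a Riemann sum
converging to $\|f\|^2$. By (\ref{conv}) the theorem holds for $f\in\cD$, and
Fatou's lemma extends it to $\cH$.

\medskip

In particular $\E|\bar S(f)|^2\le A\|f\|^2$ for all complex $f\in\cH$. For
smoother functions we prefer the centering in (\ref{basor}). Put
\[
Y(f)=S(f)-\frac\alpha\pi\int_0^\infty f(x)\,dx+\frac\nu2f(0),\qquad
\|f\|_*=\|f\|+\int_0^\infty|\hat f(t)|\,dt .
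\]
By Lemma \ref{mean} the constant $Y(f)-\bar S(f)$ is at most $A\|f\|_*$ in
absolute value, and it tends to zero as $\alpha\ra\infty$. Applying Theorem
\ref{bound} to the real and imaginary parts of $\pm f$, we obtain
\be\label{mom}
\E e^{|Y(f)|}\le Ae^{A\|f\|_*^2},\qquad
(\E|Y(f)|^p)^{1/p}\le A_p\|f\|_*\quad(1\le p<\infty).
\ee
We extend $Y$ by continuity to the Banach space of all functions
$\int_0^\infty\hat f(t)\cos tx\,dt$ with $\|f\|_*<\infty$. The extension
satisfies (\ref{mom}) and commutes with integrals that converge in this norm.

\section{The Distribution Function as $\alpha\ra\infty$}

Let $\tilde f(x)=\int_0^\infty\hat f(t)\sin tx\,dt$ be the conjugate function,
and let $\|g'\|_*$ denote the norm $\|g\|_*$ computed with $t\hat g(t)$ in
place of $\hat g(t)$. We have
\be\label{prod}
(\tilde fg')(x)=\frac12\int_0^\infty\!\!\int_0^\infty\hat f(v)\,t\hat g(t)
\{\cos(v+t)x-\cos(v-t)x\}\,dv\,dt .
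\ee
Young's inequality and $\sqrt{v+t}\le\sqrt v+\sqrt t$ then give
\be\label{alg}
\|\tilde fg'\|_*\le A\|f\|_*\|g'\|_* .
\ee

For $z=\xi+i\eta$ with $\eta>0$ let $r_z(x)=z/(x^2-z^2)$. Then
\[
\hat r_z(t)=ie^{itz},\quad \tilde r_z(x)=\frac{ix}{x^2-z^2},\quad
\|r_z\|_*\le A\eta^{-1},\quad \|r_z'\|_*\le A\eta^{-2}.
\]
For $m\ge2$ let $\cR_m$ be the space of functions
\be\label{rep}
f=\int r_z\,d\mu(z),\qquad \int(1+\eta^{-m})\,d|\mu|<\infty,
\ee
where $\mu$ is a complex measure on the upper half-plane. Let $|f|_m$ be the
infimum of the last integral over all such $\mu$. These spaces decrease as $m$
increases, $|r_z|_m\le1+\eta^{-m}$, and $\|f\|_*+\|f'\|_*\le A|f|_2$.

\begin{lemma}\label{res}
a) If $f$ has $m+1$ derivatives in $L_1$, then
$|f|_m\le A\sum_{j=0}^{m+1}\|f^{(j)}\|_{L_1}$.

b) For $f,g\in\cR_{m+2}$ we have $|\tilde fg'|_m\le A|f|_{m+2}|g|_{m+2}$.
\end{lemma}

Proof: For a) take
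\be\label{mu}
d\mu=\frac{\eta^me^{-\eta}}{\pi i\,m!}\,(1+i\partial_\xi)^{m+1}f(\xi)\,
d\xi\,d\eta .
\ee
In $\int ie^{itz}d\mu$ the $\eta$ integration produces $(1+t)^{-m-1}$ and the
$\xi$ integration produces $(1+t)^{m+1}\hat f(t)$. So (\ref{rep}) holds, with
the stated bound. For b), partial fractions show that
$\|\tilde r_z^{(j)}\|_{L_\infty}$ and $\|r_z^{(j+1)}\|_{L_1}$ are at most
$A\eta^{-j-1}$ for $j\ge0$. Now apply Leibniz's rule and part a) to the even
function $\tilde fg'$.

\medskip

The next lemma is the loop equation for our process. Given (\ref{rep}) with
$m=2$, put
\[
V=i\int\Big(Y(r_z)^2-\frac{\nu^2}{4z^2}\Big)\,d\mu(z).
\]
By (\ref{mom}), $(\E|V|^p)^{1/p}\le A_p\int\eta^{-2}d|\mu|$.

\begin{lemma}\label{loop}
Let $f\in\cR_2$, and let $g_1,\ldots,g_j$ be real with
$\|g_l\|_*+\|g_l'\|_*<\infty$. Let $F=\Phi(Y(g_1),\ldots,Y(g_j))$, where
$\Phi$ is $C^1$ and grows, together with its gradient, at most exponentially.
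Write $F_l$ for $\partial_l\Phi$ at the same arguments. Then
\[
\E[Y(f)F]=\sum_l\ip f{g_l}\E F_l
+\frac1\alpha\,\E\Big[VF-\frac12\sum_lY(\tilde fg_l')F_l\Big].
\]
The same formula holds for complex $g_l$ if $\Phi$ is holomorphic in the
corresponding variable.
\end{lemma}

Proof: Suppose first that $f=r_z$, that $g_l\in\cD$, and that $\Phi$ has
compact support. In the ensemble (\ref{jac}) the points
$u_i=2M\sin(\theta_i/2)$ have a density $p$ on $(0,2M)^N$ proportional to
\[
\prod_{i<k}(u_i^2-u_k^2)^2\prod_iu_i^{2\nu+1}(4M^2-u_i^2)^{-1/2}.
\]
Define $F$ for these points with the same centering constants, and let
\[
\psi(u)=\frac{u(1-u^2/4M^2)}{u^2-z^2},\qquad c=1-\frac{z^2}{4M^2}.
\]
The product $\psi(u_i)p$ vanishes at $u_i=0$ and at $u_i=2M$, so the integral
of $\sum_i\partial_i(\psi(u_i)Fp)$ is zero. This says that
\[
\E[FT]+\sum_l\E\Big[F_l\sum_i\psi(u_i)g_l'(u_i)\Big]=0,
\]
where
\[
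T=\sum_{i,k}\frac{2(u_i\psi(u_i)-u_k\psi(u_k))}{u_i^2-u_k^2}
+2\nu\sum_i\frac{\psi(u_i)}{u_i}+\sum_i\frac{u_i\psi(u_i)}{4M^2-u_i^2}.
\]
The terms with $i=k$ are understood as limits. Since
$u\psi(u)=czr_z(u)+c-u^2/4M^2$,
\[
T=-2c\Big(\sum_ir_z(u_i)\Big)^2+\frac{2\nu c}{z}\sum_ir_z(u_i)
-\frac{N^2}{2M^2}+O(N/M^2).
\]
Now let $N\ra\infty$. Because $2M\theta_i/\pi\le u_i\le M\theta_i$, we may use
(\ref{conv}), and we get
\[
2\,\E\Big[F\Big(S(r_z)^2-\frac\nu zS(r_z)+\frac{\alpha^2}4\Big)\Big]
=-i\sum_l\E[F_l\,S(\tilde r_zg_l')].
\]
We have $Y(r_z)=S(r_z)-i\alpha/2-\nu/(2z)$, so the expression in parentheses is
\[
Y(r_z)^2+i\alpha Y(r_z)-\frac{\nu^2}{4z^2}.
\]
By Parseval's identity
$S(\tilde r_zg_l')=Y(\tilde r_zg_l')-2\alpha\ip{r_z}{g_l}$. Dividing by
$2i\alpha$ gives the lemma in this case.

The set $\cD$ is dense for the norm $\|g\|_*+\|g'\|_*$. By (\ref{mom}) and
(\ref{alg}) we may pass to general $g_l$, then remove the cutoff from $\Phi$,
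and finally integrate with respect to $\mu$. The last assertion follows by
separating $g_l$ into real and imaginary parts.

\begin{theorem}\label{main}
Suppose $\nu>-1$ and $f$ is a complex function in $L_1(\R^+)$ satisfying
(\ref{V}). Then as $\alpha\ra\infty$,
\[
\det(I+B_\alpha(e^f-1))\sim\exp\left\{\frac\alpha\pi\int_0^\infty f(x)\,dx
-\frac\nu2\,\Pi_\alpha f+\frac1{2\pi^2}\int_0^\infty tC(f)(t)^2\,dt\right\}.
\]
In particular, if $f$ is also continuous at zero, then (\ref{basor}) holds for
every complex $k$.
\end{theorem}

Proof: For $f\in\cR_2$, Lemma \ref{loop} with $F=e^{\tau Y(f)}$ gives
\be\label{ode}
\Big(\frac d{d\tau}-\tau\ip ff\Big)\E e^{\tau Y(f)}
=\frac1\alpha\,\E\Big[e^{\tau Y(f)}\Big(V-\frac\tau2Y(\tilde ff')\Big)\Big].
\ee
By (\ref{mom}) and (\ref{alg}) the right side is $O(1/\alpha)$ for
$0\le\tau\le1$. Solving the equation, we find that
\be\label{first}
\E e^{Y(f)}=e^{\ip ff/2}+O(1/\alpha)
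\ee
uniformly on bounded subsets of $\cR_2$. Since $Y(f)-\bar S(f)\ra0$, it
follows that
\be\label{cent}
\E e^{\bar S(f)}\ra e^{\ip ff/2}
\ee
for $f\in\cD$. If $f,g\in\cH$ and $\|f\|,\|g\|\le R$, then Theorem \ref{bound}
and the Schwarz inequality give
\[
|\E e^{\bar S(f)}-\E e^{\bar S(g)}|\le
\E\Big[|\bar S(f-g)|\big(|e^{\bar S(f)}|+|e^{\bar S(g)}|\big)\Big]
\le A_R\|f-g\|
\]
for all $\alpha$. So (\ref{cent}) extends to all of $\cH$. The theorem now
follows from (\ref{fred}) and Lemma \ref{mean}.

\medskip

The assumption $f\in L_1$ is there only to make the uncentered sum converge.
Theorem \ref{bound} defines $\bar S$ on the completion of $\cD$ in the norm
$\|\cdot\|$, and the proof just given shows that (\ref{cent}) holds on that
whole space.

\section{The Case of Infinite Variance}

We first need to recover (\ref{V}) from the same condition for the functions
$e^{ikf}-1$. The argument is of a kind used for lifting problems in
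\cite{BN,BBM}.

\begin{lemma}\label{lift}
Let $f\in L_1$ be real. If $\|e^{ikf}-1\|<\infty$ for all $k$ in a subset of
$\R$ of positive measure, then $\|f\|<\infty$.
\end{lemma}

Proof: Choose a bounded set $E$ of positive measure on which these norms are
bounded. The integral $\int_E|e^{ikv}-1|^2dk$ is continuous in $v$, is
positive for $v\ne0$, behaves like a positive multiple of $v^2$ at zero, and
tends to $2|E|$ at infinity. So it is at least a positive multiple of
$\min(1,v^2)$. By Fubini's theorem,
\[
I(f):=\iint_{\R^2}\frac{\min(1,|f(x)-f(y)|^2)}{(x-y)^2}\,dx\,dy<\infty .
\]
Dominated convergence now shows that $\|e^{ikf}-1\|\ra0$ as $k\ra0$. Fix $k>0$
such that $u=e^{ikf}$ satisfies $\|u-1\|\le1/4$.

Let $U$ be the harmonic extension of $u$ to the upper half-plane. It has a
finite Dirichlet integral. The Poisson kernel satisfies
$p_z(x)p_z(y)\le\pi^{-2}(x-y)^{-2}$, and therefore
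\[
1-|U(z)|^2=\frac12\iint|u(x)-u(y)|^2p_z(x)p_z(y)\,dx\,dy\le4\|u-1\|^2\le\frac14 .
\]
Hence $U$ has a smooth argument, whose gradient is at most $2|\nabla U|$. By
the trace theorem for the Dirichlet integral, the boundary value $\vartheta$
of this argument satisfies
\[
\iint\frac{|\vartheta(x)-\vartheta(y)|^2}{(x-y)^2}\,dx\,dy<\infty ,
\]
and $e^{i\vartheta}=u$ almost everywhere.

The function $n=(kf-\vartheta)/2\pi$ takes integer values and has
$I(n)<\infty$. Let $\omega(h)$ be the measure of $\{x:n(x+h)\ne n(x)\}$. Then
$\int\omega(h)h^{-2}dh=I(n)$ and $\omega(h)\le j\,\omega(h/j)$ for every
positive integer $j$. Thus for $R>0$,
\[
\int_0^R\omega(h)h^{-2}\,dh\le\int_0^{R/j}\omega(h)h^{-2}\,dh\ra0
\qquad(j\ra\infty).
\]
So $\omega=0$ almost everywhere, $n$ is constant, and $\|f\|<\infty$.

\begin{theorem}\label{converse}
Suppose $\nu>-1$, $f\in L_1(\R^+)$ is real, and (\ref{V}) fails. Then as
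$\alpha\ra\infty$ we have $\check\phi(k)\ra0$ for almost every real $k$, and
for every $R>0$
\[
\sup_c\,\Pr(|S(f)-c|\le R)\ra0 .
\]
If the mean of $S(f)$ exists, then $\E e^{\bar S(f)}\ra\infty$.
\end{theorem}

Proof: Let $u=e^{ikf}$ and $T=(I-P)uP$. On the range of $P$,
\[
|\check\phi(k)|^2=\det(P\bar uPuP)=\det(I-T^*T)\le e^{-\tr T^*T}.
\]
Since $K_\alpha$ is real and symmetric, $\tr T^*T$ is half the squared
Hilbert-Schmidt norm of the commutator of $u$ and $P$. That is,
\[
\tr T^*T=\frac12\int_0^\infty\!\!\int_0^\infty|u(x)-u(y)|^2K_\alpha(x,y)^2\,dx\,dy .
\]
Put $\omega_x=\alpha x-\pi s/2$. On compact subsets of $\{x,y>0,\ x\ne y\}$,
Lommel's integral and Hankel's expansion give
\[
K_\alpha(x,y)=\frac2\pi\,
\frac{x\sin\omega_x\cos\omega_y-y\cos\omega_x\sin\omega_y}{x^2-y^2}+O(1/\alpha).
\]
By the Riemann-Lebesgue lemma, $K_\alpha^2$ converges weakly on such sets to
\[
\frac1{2\pi^2}\left(\frac1{(x-y)^2}+\frac1{(x+y)^2}\right).
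\]
Therefore
\[
\limsup_{\alpha\ra\infty}|\check\phi(k)|^2\le\exp(-\|e^{ikf}-1\|^2),
\]
and by Lemma \ref{lift} the right side is zero for almost every $k$. The
second assertion follows from Esseen's inequality
\[
\Pr(|S(f)-c|\le R)\le AR\int_{-1/R}^{1/R}|\check\phi(k)|\,dk .
\]
The third follows from the second, because
\[
R\,\Pr(|\bar S(f)|>R)\le\E|\bar S(f)|=2\,\E\max(\bar S(f),0)\le2\,\E e^{\bar S(f)} .
\]

\medskip

Thus a real integrable $f$ gives a statistic with a limit distribution, after
some centering, if and only if (\ref{V}) holds. The limit is then Gaussian
with variance $\|f\|^2$.

\section{The Rate of Convergence}

We begin with the next terms in the expansion of the determinant. The
coefficients of such expansions were computed by Belitsky and Korchemsky
\cite{BK} by a different method, and no novelty is claimed for them. What we
need is a uniform bound for the remainder. Put
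\[
\kappa=\frac{4\nu^2-1}{16},\qquad L(f)=\int_0^\infty t\hat f(t)\,dt,\qquad
L_3(f)=\int_0^\infty t^3\hat f(t)\,dt .
\]

\begin{theorem}\label{exp}
Uniformly for complex $f$ in bounded subsets of $\cR_{16}$,
\[
\log\E e^{Y(f)}=\frac12\ip ff+2\kappa\log\Big(1+\frac{L(f)}{2\alpha}\Big)
-\frac{\kappa(2\kappa-1)L_3(f)}{12\alpha^3}+O(\alpha^{-4}).
\]
\end{theorem}

Proof: We first record four identities, valid for a representation (\ref{rep})
with $m\ge4$. Since $\ip{r_z}{r_z}=1/(16z^2)$, $L(r_z)=-i/z^2$ and
$L_3(r_z)=6i/z^4$,
\be\label{id1}
i\int\Big(\ip{r_z}{r_z}-\frac{\nu^2}{4z^2}\Big)d\mu=\kappa L(f),\qquad
i\int L(r_z)^2d\mu=-\frac16L_3(f).
\ee
Next, $i\int\hat r_z(t)\hat r_z(v)\,d\mu=-\hat f(t+v)$. With all double
integrals taken over $t,v>0$, this and (\ref{prod}) give
\begin{align}
i\int\ip f{r_z}^2d\mu&=-\frac1{16}\iint tv\hat f(t)\hat f(v)\hat f(t+v)\,dt\,dv
=\frac12\ip f{\tilde ff'},\label{id2}\\
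2i\int\ip f{r_z}L(r_z)\,d\mu&=-\frac12\iint t\hat f(t)\hat f(v)(v-t)_+\,dt\,dv
\notag\\
&=\frac12L(\tilde ff')-\frac12L(f)^2.\label{id3}
\end{align}
In (\ref{id2}), the part of the $\cos(v-t)x$ term with $t>v$ cancels the
$\cos(v+t)x$ term, and the part with $t<v$ gives the integral shown. In
(\ref{id3}) we used $(v-t)_+=v-\min(v,t)$.

Let $\Theta(f)$ be the sum of the first two terms in the theorem, and suppose
that
\be\label{ind}
\log\E e^{Y(f)}=\Theta(f)+O(\alpha^{-n})
\ee
uniformly on bounded subsets of $\cR_m$. By (\ref{first}) this holds for $n=1$
and $m=2$. Let $f$ range over a bounded subset of $\cR_{2m}$, let
$0\le\tau\le1$, and write
\[
\E_\tau X=\frac{\E[Xe^{\tau Y(f)}]}{\E e^{\tau Y(f)}},\qquad
a=\frac{2\kappa}{2\alpha+\tau L(f)},\qquad
b=-\frac{2\kappa}{(2\alpha+\tau L(f))^2}.
\]
Apply (\ref{ind}) to $\tau f+\zeta g$ with $|\zeta|\le1/|g|_m$, and
differentiate at $\zeta=0$ using Cauchy's estimates. The result is
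\begin{align*}
\E_\tau Y(g)&=\tau\ip fg+aL(g)+O(\alpha^{-n}|g|_m),\\
\E_\tau Y(g)^2&=(\tau\ip fg+aL(g))^2+\ip gg+bL(g)^2+O(\alpha^{-n}|g|_m^2).
\end{align*}
We use the first formula for $g=\tilde ff'$, which is bounded in $\cR_m$ by
Lemma \ref{res}, and the second for $g=r_z$, where the error is integrable
with respect to $\mu$. By (\ref{id1})--(\ref{id3}),
\[
\E_\tau\Big[V-\frac\tau2Y(\tilde ff')\Big]
=\kappa L(f)-\frac{a\tau}2L(f)^2-\frac{a^2+b}6L_3(f)+O(\alpha^{-n}).
\]
The first two terms add up to $\alpha aL(f)$, while
$\frac d{d\tau}\Theta(\tau f)=\tau\ip ff+aL(f)$. So (\ref{ode}) becomes
\[
\frac d{d\tau}\Big(\log\E e^{\tau Y(f)}-\Theta(\tau f)\Big)
=-\frac{a^2+b}{6\alpha}L_3(f)+O(\alpha^{-n-1}).
\]
Here $a^2+b=\kappa(2\kappa-1)/(2\alpha^2)+O(\alpha^{-3})$. Integrating over
$\tau$, we obtain (\ref{ind}) for $n=2$, $m=4$, then for $n=3$, $m=8$, and at
the third step the theorem.

\medskip

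To pass from transforms to distributions we use Stein's equation. Let $\gamma$
be the standard Gaussian measure and $H_j$ its monic Hermite polynomials. For
a bounded continuous $h$, the equation
\[
G'(x)-xG(x)=h(x)-\int h\,d\gamma
\]
has a unique bounded solution, and
$\|G\|_\infty+\|G'\|_\infty\le A\|h\|_\infty$ \cite[Lemma 2.4]{CGS}. Let
$f\in\cR_2$ be real with $\|f\|=1$. Put $W=Y(f)$ and
$Q=Y(g_1)\cdots Y(g_j)$, with $Q=1$ if $j=0$. Lemma \ref{loop} with $F=G(W)Q$
gives
\be\label{stein}
\E[h(W)Q]=\E Q\int h\,d\gamma-\E[G(W)Q_1]
-\frac1\alpha\,\E\Big[G(W)Q_2-\frac12G'(W)Q_3\Big],
\ee
where
\[
Q_1=\sum_l\ip f{g_l}\prod_{i\ne l}Y(g_i),\quad
Q_2=VQ-\frac12\sum_lY(\tilde fg_l')\prod_{i\ne l}Y(g_i),\quad
Q_3=Y(\tilde ff')Q .
\]
Let $\cP_d$ be the space of measures $p\gamma$ with $p$ a polynomial of degree
at most $d$.

\begin{lemma}\label{poly}
Suppose in addition that $f$ lies in every $\cR_m$. For each $n$ there is a
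$d$ such that the distribution of $W$ is within $O(\alpha^{-n})$ of $\cP_d$ in
total variation.
\end{lemma}

Proof: Regard $h\mapsto\E[h(W)Q]$ as a functional on the bounded continuous
functions, and let $\delta_d(Q)$ be its distance from $\cP_d$ in the dual
norm. This is a seminorm in $Q$, bounded by $\E|Q|$. We claim that for all
$n,j\ge0$ there are $d,m,A$ such that for $\alpha\ge1$
\[
\delta_d(Y(g_1)\cdots Y(g_j))\le A\alpha^{-n}|g_1|_m\cdots|g_j|_m .
\]
The lemma is the case $j=0$. For $n=0$ the claim follows from (\ref{mom}).

Integration by parts gives
\[
\int GH_k\,d\gamma=-\frac1{k+1}\int hH_{k+1}\,d\gamma,\qquad
\int G'H_k\,d\gamma=\int GH_{k+1}\,d\gamma .
\]
So the adjoints of the bounded maps $h\mapsto G$ and $h\mapsto G'$ take
$\cP_d$ into $\cP_{d+2}$. Hence (\ref{stein}) implies
\[
\delta_{d+2}(Q)\le A\Big(\delta_d(Q_1)
+\frac1\alpha\,\delta_d(Q_2)+\frac1\alpha\,\delta_d(Q_3)\Big).
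\]
We argue by induction on $n$, and for fixed $n$ by induction on $j$. The
variable $Q_1$ is zero if $j=0$, and otherwise it involves products of $j-1$
factors. The variables $Q_2$ and $Q_3$ are sums and $\mu$-integrals of
products of at most $j+2$ factors, to which we apply the claim for $n-1$, with
some exponent $m$. The new functions that occur are $r_z$, $\tilde fg_l'$ and
$\tilde ff'$. The last two are controlled by Lemma \ref{res}. The first is
controlled by choosing $\mu$ with $\int(1+\eta^{-2m})\,d|\mu|<\infty$. This
proves the claim.

\medskip

For a random variable $X$ write
\[
\Delta(X)=\sup_E|\Pr(X\in E)-\gamma(E)|,
\]
the supremum being over Borel sets. The Kolmogorov distance is the same
supremum over half-lines. Put $c_j=\frac12\int|H_j|\,d\gamma$.

\begin{theorem}\label{rate}
Suppose $\nu>-1$ and $f\in L_1$ is real with $\|f\|=1$.

a) If $f$ has three derivatives in $L_1$, then $\Delta(Y(f))$ and
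$\Delta(\bar S(f))$ are $O(1/\alpha)$.

b) If $f''$ is a finite measure on $\R$, then the Kolmogorov distances of
$Y(f)$ and $\bar S(f)$ from $\gamma$ are $O(\alpha^{-1}\log\alpha)$.

c) If $f$ has all derivatives in $L_1$, then with $L=L(f)$,
\begin{align*}
\Delta(Y(f))&=\frac{c_1|\kappa L|}{\alpha}+O(\alpha^{-2}),\\
\Delta(\bar S(f))&=\frac{c_2|\kappa|L^2}{4\alpha^2}+O(\alpha^{-3}),\\
\Delta\Big(\bar S(f)\big/\sqrt{\var S(f)}\Big)
&=\frac{c_3|\kappa L^3|}{12\alpha^3}+O(\alpha^{-4}).
\end{align*}
\end{theorem}

Proof: For real $f\in\cR_2$ with $\|f\|=1$, formula (\ref{stein}) with $Q=1$
and Lemma \ref{loop} with $F=1$ give
\be\label{tv}
\Delta(Y(f))+|\E Y(f)|\le A\alpha^{-1}|f|_2(1+\|f\|_*).
\ee
Translating $\gamma$ by $c$ moves it by at most $|c|$ in total variation, so
a) follows from Lemma \ref{res}.

For b), represent $f$ by (\ref{mu}) with $m=1$, and let $f_1$ be the part of
the integral with $\eta>\alpha^{-2}$. This is a real function. The
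$\eta$-marginal of $|\mu|$ is at most $A\eta e^{-\eta}d\eta$, so
\[
|f_1|_2=O(\log\alpha),\qquad \|f-f_1\|_*=O(\alpha^{-2}).
\]
Apply (\ref{tv}) to $f_1/\|f_1\|$, where $\|f_1\|=1+O(\alpha^{-2})$. By
(\ref{mom}), $Y(f-f_1)$ has mean $O(\alpha^{-2})$ and exceeds $1/\alpha$ in
absolute value with probability $O(\alpha^{-2})$. This proves b).

For c), Theorem \ref{exp} and Cauchy's estimates show that, uniformly for
$|\zeta|\le2$,
\[
\log\E e^{\zeta W}=\zeta\,\E W+\frac{\zeta^2}2\var W
+\frac{\kappa L^3\zeta^3}{12\alpha^3}+O(\alpha^{-4}),
\]
where
\[
\E W=\frac{\kappa L}\alpha+O(\alpha^{-3}),\qquad
\var W=1-\frac{\kappa L^2}{2\alpha^2}+O(\alpha^{-4}).
\]
Call the three variables in the statement $W_1,W_2,W_3$, and put
$e_1=\kappa L$, $e_2=-\kappa L^2/4$, $e_3=\kappa L^3/12$. Then for real
$|k|\le1$,
\be\label{cf}
\E e^{ikW_j}=e^{-k^2/2}\big(1+e_j(ik)^j\alpha^{-j}\big)+O(\alpha^{-j-1}).
\ee
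The main term is the transform of the measure $(1+e_j\alpha^{-j}H_j)\gamma$.

By Lemma \ref{poly} the distribution of $W$ is within $O(\alpha^{-4})$ of a
measure $p_\alpha\gamma\in\cP_d$. The coefficients of $p_\alpha$ are bounded,
since $\cP_d$ is finite dimensional. Each $W_j$ is the image of $W$ under an
affine map whose coefficients are within $O(1/\alpha)$ of those of the
identity. Expanding the image of $p_\alpha\gamma$ by Taylor's formula, we see
that the distribution of $W_j$ is also within $O(\alpha^{-4})$ of $\cP_d$,
after $d$ is enlarged. On $\cP_d$ the maximum of the transform over $|k|\le1$
is a norm, and so it is equivalent to the total variation norm. Thus
(\ref{cf}) shows that the distribution of $W_j$ is within $O(\alpha^{-j-1})$
of $(1+e_j\alpha^{-j}H_j)\gamma$ in total variation. This proves c).

\medskip

Part a) covers the functions considered in \cite{G1}, and part b) covers the
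real functions considered in \cite{BE}. The three orders in c) are attained
whenever $\nu\ne\pm1/2$ and $L(f)\ne0$, for instance when $f$ is a multiple of
$e^{-x^2}$. We have not tried to minimize the smoothness required in c) or in
Theorem \ref{exp}.

\begin{thebibliography}{99}

\bibitem{AHMP} J. Angst, R. Herry, D. Malicet, G. Poly, Sharp total variation
rates of convergence for fluctuations of linear statistics of
$\beta$-ensembles, arXiv:2403.17211.

\bibitem{B} E. L. Basor, Distribution functions for random variables for
ensembles of positive Hermitian matrices, Comm. Math. Phys. 188 (1997),
327--350.

\bibitem{BE} E. L. Basor, T. Ehrhardt, Asymptotics of determinants of Bessel
operators, Comm. Math. Phys. 234 (2003), 491--516.

\bibitem{BK} A. V. Belitsky, G. P. Korchemsky, Crossing bridges with strong
Szeg\H{o} limit theorem, arXiv:2006.01831.

\bibitem{BS} A. B\"ottcher, B. Silbermann, Analysis of Toeplitz Operators,
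2nd ed., Springer, 2006.

\bibitem{BH} P. Bourgade, J. Huang, Loop equations characterize random matrix
statistics, arXiv:2607.07617.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Lifting in Sobolev spaces,
J. Anal. Math. 80 (2000), 37--86.

\bibitem{BN} H. Brezis, L. Nirenberg, Degree theory and BMO, Part I, Selecta
Math. 1 (1995), 197--263.

\bibitem{Bu} A. I. Bufetov, The expectation of a multiplicative functional
under the sine-process, arXiv:2412.20902.

\bibitem{CGS} L. H. Y. Chen, L. Goldstein, Q.-M. Shao, Normal Approximation by
Stein's Method, Springer, 2011.

\bibitem{GI} B. L. Golinskii, I. A. Ibragimov, On Szeg\H{o}'s limit theorem,
Math. USSR Izv. 5 (1971), 421--444.

\bibitem{G1} S. M. Gorbunov, Rate of convergence in the central limit theorem
for the determinantal point process with Bessel kernel, Sb. Math. 215 (2024),
1607--1632.

\bibitem{G2} S. M. Gorbunov, Gessel-type expansion for the circular
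$\beta$-ensemble and central limit theorem for the sine-$\beta$ process for
$\beta\le2$, arXiv:2510.15172.

\bibitem{J1} K. Johansson, On Szeg\H{o}'s asymptotic formula for Toeplitz
determinants and generalizations, Bull. Sci. Math. 112 (1988), 257--304.

\bibitem{J2} K. Johansson, On fluctuations of eigenvalues of random Hermitian
matrices, Duke Math. J. 91 (1998), 151--204.

\bibitem{LLW} G. Lambert, M. Ledoux, C. Webb, Quantitative normal
approximation of linear statistics of $\beta$-ensembles, Ann. Probab. 47
(2019), 2619--2685.

\bibitem{Si} B. Simon, Orthogonal Polynomials on the Unit Circle, Part 1,
Amer. Math. Soc., 2005.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc.,
1975.

\bibitem{TW} C. A. Tracy, H. Widom, Level spacing distributions and the Bessel
kernel, Comm. Math. Phys. 161 (1994), 289--309.

\end{thebibliography}
\end{document}
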